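# Betti numbers of covers via an isoperimetric inequality: a short proof and a correction of a theorem of Di Cerbo and Stern

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Cerbo and Stern state that, on manifolds with negative Ricci curvature and no conjugate points, low-degree normalized Betti numbers decay exponentially in the injectivity radius. Their proof rests on a lower bound for the mean curvature of geodesic spheres. We show by closed examples that this bound is false under their hypotheses. Wherever the bound does hold, we give a one-page proof of their estimate, with the same exponent. For manifolds without focal points we improve the range of degrees from $2k<\sqrt\delta$ to $2k<\delta$, and the exponent from $\sqrt\delta-2k$ to $\delta-2k$. The unrestricted statement is neither proved nor disproved here.

## 1. Background and results

Manifolds are connected and have dimension $n\ge2$. The main theorem of Di Cerbo and Stern [5, Theorem 2, in the arXiv numbering] reads as follows.

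> **Statement DS.** Let $M^n$ be closed and without conjugate points, with $|\sec|\le1$ and $\mathrm{Ric}\le-\delta g$, where $\delta>4k^2$. If $N$ is a finite cover of $M$ with sufficiently large injectivity radius $\gamma$, then
> $$\frac{b_k(N)}{\operatorname{Vol}(N)}\le b(n,k,\delta)\,e^{-(\sqrt\delta-2k)\gamma}.$$

### Previous work

DeGeorge and Wallach [4] obtained limits of normalized Betti numbers for locally symmetric spaces. Donnelly and Xavier [7] proved spectral gaps for forms in pinched negative curvature. Clair and Whyte [3] showed that a spectral gap gives exponential decay, at a rate depending on a cell structure.

The only argument I know for the exponent $\sqrt\delta-2k$ is that of [5], which is reused in [6]. It combines:

- a monotonicity formula in the style of Price [10], with an integrating factor depending on the form;
- Hodge theory with Neumann conditions on the complement of a ball;
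- quantitative primitives on an annulus, to return to the closed manifold;
- Moser iteration.

### A gap in that argument

Let $X$ be the universal cover. For each $q\in X$, the map $\exp_q$ is a diffeomorphism, so $r=r_q=d(q,\cdot)$ is smooth away from $q$. Let $h$ be the shape operator of the spheres about $q$, and let $H=H_q=\operatorname{tr}h=\Delta r_q$, where $\Delta=\operatorname{div}\nabla$.

The Ricci hypothesis enters the proof in [5] only through the last lemma of its Section 3 (Lemma 31), which asserts that
$$H\ge\sqrt\delta\,\coth(\sqrt\delta\,r).\tag{1}$$
This is derived from the Riccati equation using
$$|h|^2\le H^2.\tag{$*$}$$
Inequality $(*)$ holds when spheres are convex. It does not follow from the absence of conjugate points, and Theorem 4 below shows that (1) itself can fail.

### Results

Define
$$a(X)=\liminf_{d(q,x)\to\infty}H_q(x).$$
Thus (1) implies $a(X)\ge\sqrt\delta$. Let $v_n$ be the volume of a ball of radius $1$ in the unit sphere $S^n$, and let $K=K(n)$ be the constant in Bochner's inequality (4) below.

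**Theorem 1.** *Let $N^n$ be closed and without conjugate points, with $|\sec|\le1$, injectivity radius $\gamma\ge1$ and universal cover $X$. If $a(X)\ge2k+c$ with $c>0$, then*
$$\frac{b_k(N)}{\operatorname{Vol}(N)}\le\binom nk\frac{e^{c+K/c}}{v_n}\,e^{-c\gamma}.$$
*Moreover, $X$ has no nonzero $L^2$ harmonic $k$-form.*

**Proposition 2.** *Let $X$ be complete, simply connected and without conjugate points, with $\sec\ge-1$ and $\mathrm{Ric}\le-\delta g$, where $\delta>0$.*

*(a) If all geodesic spheres satisfy $(*)$, then $a(X)\ge\sqrt\delta$.*

*(b) If all geodesic spheres have at most $m$ negative principal curvatures at each point, then $a(X)\ge\delta-2m$.*

**Corollary 3.** *Let $M$ be closed and without conjugate points, with $|\sec|\le1$ and $\mathrm{Ric}\le-\delta g$, where $\delta>0$.*

*(i) Statement DS holds for $M$, for all $\gamma\ge1$, whenever $a(X)\ge\sqrt\delta$. This is the case if (1) holds, if $(*)$ holds, or if Proposition 2(b) applies with $2m\le\delta-\sqrt\delta$.*

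*(ii) If $M$ has no focal points, for example if $\sec\le0$, then Statement DS holds for $M$. Furthermore, for every $k$ with $2k<\delta$ and every finite cover $N$ with $\gamma\ge1$,*
$$\frac{b_k(N)}{\operatorname{Vol}(N)}\le C(n,k,\delta)\,e^{-(\delta-2k)\gamma}.$$

*(iii) If $\delta\ge n-2$, the conclusions of (ii) hold with no extra hypothesis.*

For $k\ge1$, part (ii) improves both the range and the exponent of Statement DS. For hyperbolic manifolds it gives the exponent $n-1-2k$, which [5] obtains by a separate argument.

The threshold in (iii) is exactly where (1) stops being automatic.

**Theorem 4.** *For every $n\ge3$ and $0<\delta<n-2$ there is a closed $n$-manifold without conjugate points, with $|\sec|\le1$ and $\mathrm{Ric}\le-\delta g$, that has:*

- *finite covers of arbitrarily large injectivity radius;*
- *a geodesic sphere, of radius less than the injectivity radius, whose principal curvatures at some point are all negative.*

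### What is new, and where this falls short

I do not prove Statement DS under its literal hypotheses, and in view of Theorem 4 I know of no valid proof of it. I prove it, with no loss in the exponent or in the dependence of the constant, for every manifold satisfying (1). This covers every case in which the original argument is valid.

The simplification comes from two observations.

1. We apply the Donnelly–Xavier identity on a ball centred at $p$, but with the radial field of a *different* point $q$, and let $q\to\infty$. This is the device behind Yau's linear isoperimetric inequality [12]. Small spheres about $q$ never appear, so the integrating factor, the Neumann problem and the primitives are all unnecessary.
2. The resulting inequality absorbs the curvature term in Bochner's formula. This replaces Moser iteration by one differentiation.

To my knowledge this proof, the improvement in Corollary 3(ii), and Theorem 4 are new. Sections 2 and 3 contain the entire proof of the estimates. Section 4 is independent of them and only establishes the counterexample.

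### Standard facts used

Besides the Hodge theorem, we use the Riccati equation along radial geodesics and its trace,
$$h'+h^2+R(\cdot,\partial_r)\partial_r=0,\qquad H'+|h|^2=-\mathrm{Ric}(\partial_r,\partial_r).\tag{2}$$
We use Hessian comparison:
$$\sec\ge-1\ \Rightarrow\ h\le\coth r\quad(r>0),\qquad\quad \sec\le1\ \Rightarrow\ h\ge\cot r\quad(0<r\le1).\tag{3}$$
Finally, $|\sec|\le1$ bounds the full curvature tensor in terms of $n$. The Bochner–Weitzenböck formula therefore gives a constant $K=K(n)>0$ such that every harmonic form satisfies
$$\Delta|\alpha|^2\ge-K|\alpha|^2.\tag{4}$$

## 2. Proof of Theorem 1

Let $\alpha$ be a closed and coclosed $k$-form on $X$, and fix $p\in X$. Put
$$u=|\alpha|^2,\qquad B=B_t(p),\qquad F(t)=\int_Bu,\qquad\text{so that}\quad F'(t)=\int_{\partial B}u.$$

**Step 1: an isoperimetric inequality.** We claim that
$$cF(t)\le F'(t)\qquad\text{for all }t>0.\tag{5}$$

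Take $q\notin\overline B$ and set $V=\nabla r_q$. Let $e_j$ be orthonormal principal directions of the spheres about $q$, with principal curvatures $\lambda_j$. Since $d\alpha=0$, Cartan's formula gives
$$\langle d\iota_V\alpha,\alpha\rangle=\langle L_V\alpha,\alpha\rangle=\tfrac12Vu+\sum_j\lambda_j|\iota_{e_j}\alpha|^2.$$
Integrate by parts over $B$, using $d^*\alpha=0$ and $\operatorname{div}V=H_q$. With $\nu$ the outer unit normal, we get
$$\int_B\Big(H_qu-2\sum_j\lambda_j|\iota_{e_j}\alpha|^2\Big)=\int_{\partial B}T(V,\nu),$$
where $T(v,w)=u\langle v,w\rangle-2\langle\iota_v\alpha,\iota_w\alpha\rangle$ is twice the usual stress-energy tensor.

For a unit vector $w$ we have $0\le|\iota_w\alpha|^2\le u$. So the symmetric form $T$ has eigenvalues in $[-u,u]$, and $T(V,\nu)\le u$. Also $\lambda_j\le\coth r_q$ and $\sum_j|\iota_{e_j}\alpha|^2\le ku$. Hence
$$\int_B\big(H_q-2k\coth r_q\big)\,u\le F'(t).$$
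Letting $q\to\infty$ with $B$ fixed gives (5).

**Step 2: the value at the centre.** For $0<t\le1$, the divergence theorem and (3), (4), (5) give
$$F''=\int_{\partial B}H_pu+\int_B\Delta u\ \ge\ (n-1)\cot t\;F'-KF\ \ge\ \Big((n-1)\cot t-\frac Kc\Big)F'.$$
Thus $e^{Kt/c}F'(t)/\sin^{n-1}t$ is nondecreasing on $(0,1]$. Its limit at $0$ is $\operatorname{Vol}(S^{n-1})\,u(p)$. Integrating, we obtain $F(1)\ge e^{-K/c}v_n\,u(p)$.

By (5), $e^{-ct}F(t)$ is nondecreasing. Therefore
$$|\alpha(p)|^2\le\frac{e^{c+K/c}}{v_n}\,e^{-ct}\int_{B_t(p)}|\alpha|^2\qquad\text{for all }t\ge1.\tag{6}$$

**Step 3: counting.** Open balls of radius $\gamma$ in $X$ inject into $N$. Applying (6) to lifts, every harmonic $k$-form $\alpha$ on $N$ satisfies
$$|\alpha(x)|^2\le A\,\|\alpha\|^2_{L^2(N)}\quad\text{for all }x\in N,\qquad A=v_n^{-1}e^{c+K/c}e^{-c\gamma}.$$
Let $\alpha_1,\dots,\alpha_{b_k(N)}$ be an orthonormal basis of the harmonic $k$-forms. For a unit $\xi\in\Lambda^kT_x^*N$, the functional $\alpha\mapsto\langle\alpha(x),\xi\rangle$ has squared norm $\sum_i\langle\alpha_i(x),\xi\rangle^2\le A$. Summing over an orthonormal basis of such $\xi$ gives $\sum_i|\alpha_i(x)|^2\le\binom nkA$. Integrating over $N$ gives
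$$b_k(N)\le\binom nkA\operatorname{Vol}(N).$$

Finally, an $L^2$ harmonic form on a complete manifold is closed and coclosed. Letting $t\to\infty$ in (6) shows that every such $k$-form on $X$ vanishes. ∎

## 3. From Ricci curvature to mean curvature

**Proof of Proposition 2(a).** This is the comparison used in [5]. It is classical in nonpositive curvature; compare [11].

Let $J$ be the volume density in polar coordinates, so that $J'=HJ$. By (2) and $(*)$,
$$J''=(H'+H^2)J\ge\delta J.$$
Hence $e^{\sqrt\delta r}(J'-\sqrt\delta J)$ is nondecreasing. It is nonnegative at $r=0$, so $H\ge\sqrt\delta$. ∎

**Proof of Proposition 2(b).** First, $h\ge-1$, by an argument going back to Green [8]. For a parallel unit normal field $E$, equation (2) shows that $y=\langle hE,E\rangle$ satisfies $y'\le1-y^2$. If $y<-1$ somewhere, then $y$ reaches $-\infty$ in finite time. This is impossible, because $h$ is defined for all $r>0$.

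By (3), a principal curvature $\lambda\ge0$ satisfies $\lambda^2\le\lambda\coth r$. One in $[-1,0)$ satisfies $\lambda^2\le\lambda\coth r+1+\coth r$. So
$$|h|^2\le H\coth r+m(1+\coth r),$$
and (2) gives
$$(H\sinh r)'\ge\delta\sinh r-me^r.$$
Since $H\sinh r\to n-1$ as $r\to0$, it follows that $H\sinh r\ge\delta(\cosh r-1)-me^r$. Divide by $\sinh r$ and let $r\to\infty$. ∎

**Proof of Corollary 3.** For (i), use Proposition 2 and apply Theorem 1 with $c=\sqrt\delta-2k$.

For (ii), the absence of focal points means that $h>0$ on all geodesic spheres of $X$. So $(*)$ holds, and Proposition 2(b) applies with $m=0$. We may therefore also take $c=\delta-2k$.

For (iii), let $v,w$ be orthonormal. Then $\sec(v,w)\le\mathrm{Ric}(v,v)+(n-2)\le0$, so (ii) applies. ∎

## 4. Proof of Theorem 4

We modify a hyperbolic metric in a thin tube around a geodesic segment. A little positive curvature is inserted in one normal direction at a time. This keeps the Ricci curvature negative while turning the principal curvatures negative one after another. The idea of creating focal points without creating conjugate points is due to Gulliver [9].

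### Step 1: a scalar model

Choose $\eta\in(0,\frac12)$ with $\delta<n-2-2\eta$. Choose $\ell>0$ and a smooth function $\beta$ with $\beta=0$ on $(-\infty,0]$, $\beta=1$ on $[\ell,\infty)$, and $0\le\beta'\le\eta$. For $1\le j\le n-1$ put
$$t_*=n\ell,\qquad\theta(t)=\tanh(t-t_*-1),\qquad\beta_j(t)=\beta(t-j\ell),\qquad y_j=1-\beta_j(1-\theta).$$
Using $\theta'=1-\theta^2$, one checks that $y_j$ solves
$$y'+y^2=1-P_j,\qquad\text{where}\quad P_j=\beta_j(1-\beta_j)(1-\theta)^2+\beta_j'(1-\theta).\tag{7}$$
We have $0\le P_j\le1+2\eta$, and $P_j=0$ outside $(j\ell,(j+1)\ell)$. In particular, at most one $P_j$ is nonzero at any time. Also
$$y_j(0)=1,\qquad y_j(t_*)<0,\qquad y_j(t_*+2)>0.$$

Let $y_j^+$ and $y_j^-$ be the solutions of (7) that equal $\coth(t+L)$ and $\tanh(t+L)$, respectively, on $(-L,0]$. Their values at $0$ tend to $1$ as $L\to\infty$. By continuous dependence on initial data, we can fix $L>t_*+2$ such that they all exist up to time $t_*+2$ and satisfy
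$$y_j^+(t_*)<0,\qquad y_j^-(t_*+2)>0.\tag{8}$$

After time $t_*$ the equation is $y'=1-y^2$, so $y_j^-$ extends to time $L$ with $y_j^-(L)>0$. Since $y_j^-(-L)=0$, every $f\in H^1[-L,L]$ satisfies
$$\int_{-L}^L\big(f'^2+(1-P_j)f^2\big)=\int_{-L}^L(f'-y_j^-f)^2+y_j^-(L)f(L)^2\ \ge\ \mu\|f\|_{H^1}^2\tag{9}$$
for some fixed $\mu>0$. The last inequality holds because $f$ is recovered boundedly from $f'-y_j^-f$ and $f(L)$ by solving a linear ODE.

### Step 2: the metric

Closed hyperbolic $n$-manifolds exist and have residually finite fundamental groups [1]. So there is one, $(M,g_0)$, with injectivity radius greater than $L$. Let $\Omega$ be a closed ball of radius $L$ in $M$, let $\sigma:[-L,L]\to\Omega$ be a diameter, and let $(t,x_1,\dots,x_{n-1})$ be Fermi coordinates along $\sigma$.

The logarithmic cutoff $\chi_\varepsilon(s)=\beta(\varepsilon\log(\varepsilon/s))$ equals $1$ near $s=0$ and vanishes for $s\ge\varepsilon$. It satisfies $|s\chi_\varepsilon'|+|s^2\chi_\varepsilon''|=O(\varepsilon)$. Define
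$$g_\varepsilon=g_0-\phi\,dt^2,\qquad\phi=\chi_\varepsilon(|x|)\sum_jP_j(t)\,x_j^2.$$
For small $\varepsilon$ this is a smooth metric. It equals $g_0$ outside the tube $U_\varepsilon=\{0\le t\le t_*,\ |x|\le\varepsilon\}$, which lies in the interior of $\Omega$.

As $\varepsilon\to0$, we have $g_\varepsilon\to g_0$ in $C^1$. All second derivatives of $\phi$ are uniformly $o(1)$, except for $\partial_{x_j}^2\phi=2\chi_\varepsilon P_j+o(1)$. The coordinate formula for curvature therefore gives, uniformly over $g_\varepsilon$-orthonormal pairs $v,w$,
$$\sec_{g_\varepsilon}(v,w)=-1+\chi_\varepsilon\sum_jP_j\,\big((dt\wedge dx_j)(v,w)\big)^2+o(1).\tag{10}$$
On $U_\varepsilon$ the coframe $dt,dx_j$ is orthonormal up to $o(1)$, and at most one term of the sum is nonzero. Hence
$$-1-o(1)\le\sec\le2\eta+o(1),\qquad\mathrm{Ric}\le-\big(n-2-2\eta-o(1)\big)g_\varepsilon.\tag{11}$$

Along $\sigma$, the metrics $g_\varepsilon$ and $g_0$ agree to first order. So $\sigma$ is still a unit speed geodesic and the fields $\partial_{x_j}$ are still parallel. In this frame the Jacobi operator is exactly $\operatorname{diag}(P_j-1)$.

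### Step 3: there are no conjugate points

Since $g_\varepsilon\to g_0$ in $C^1$, geodesics and parallel frames of $g_\varepsilon$ converge to those of $g_0$, uniformly on bounded time intervals. So for small $\varepsilon$, every geodesic through a point of $U_\varepsilon$ leaves $\Omega$ transversally in both directions within bounded time. Call the resulting segment a *chord*.

**Claim.** For small $\varepsilon$, the index form
$$I(Z)=\int\big(|Z'|^2-\langle R(Z,\dot\tau)\dot\tau,Z\rangle\big)$$
of every chord $\tau$ is positive on all nonzero normal $H^1$ fields $Z$, with no boundary condition.

Suppose the claim fails for chords $\tau_\varepsilon$ along a sequence $\varepsilon\to0$. After passing to a subsequence, they converge in $C^1$ to a hyperbolic chord $\tau$ that meets $\sigma([0,t_*])$. There are two cases.

*The chord $\tau$ is not $\sigma$, in either orientation.* Then $\tau$ meets $\sigma$ only once, so the time that $\tau_\varepsilon$ spends in $U_\varepsilon$ tends to $0$. The curvature is uniformly bounded, and it equals $-1$ outside $U_\varepsilon$. The lengths of the chords are bounded below, so $\|Z\|_\infty\le C\|Z\|_{H^1}$ with $C$ uniform. Hence $I(Z)\ge(1-o(1))\|Z\|_{H^1}^2$.

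*The chord $\tau$ is $\sigma$,* after reversing orientation if necessary. Write $Z=\sum_jf_jE_j$ in parallel orthonormal normal frames $E_j$ converging to $\partial_{x_j}$. Since $\chi_\varepsilon\le1$ and $P_j\ge0$, equation (10) gives
$$\langle R(Z,\dot\tau_\varepsilon)\dot\tau_\varepsilon,Z\rangle\le\sum_j(P_j-1)f_j^2+o(1)|Z|^2.$$
The parameter intervals converge to $[-L,L]$. Identifying them affinely with $[-L,L]$ introduces an error $o(1)\|Z\|_{H^1}^2$. By (9), $I(Z)\ge(\mu-o(1))\|Z\|_{H^1}^2$.

Both cases contradict the choice of $\tau_\varepsilon$, which proves the claim.

Now take any complete geodesic. Its chords occupy disjoint parameter intervals, and outside them the integrand of $I$ is $|Z'|^2+|Z|^2$. So $I(Z)>0$ for every nonzero compactly supported normal $H^1$ field. A nonzero Jacobi field vanishing at two points, extended by zero outside the interval between them, would have $I=0$. Thus $g_\varepsilon$ has no conjugate points.

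### Step 4: conclusion

Lift $\sigma$ to the universal cover. By (2) and (7), the sphere centred at $\sigma(-L)$ and passing through $\sigma(t_*)$ has principal curvatures $y_j^+(t_*)$ at that point. They are all negative by (8).

By (11), for small $\varepsilon$ we can multiply $g_\varepsilon$ by a constant close to $1$ to obtain $|\sec|\le1$ and $\mathrm{Ric}\le-\delta g$. Without conjugate points, the injectivity radius is half the length of the shortest noncontractible loop. Residual finiteness therefore gives finite covers of arbitrarily large injectivity radius. Any such cover whose injectivity radius exceeds the radius of our sphere is the required manifold. ∎

**Remark.** These examples refute (1), but not Statement DS. They are $C^0$-close to hyperbolic metrics, whose Betti numbers obey the stronger bound of Corollary 3(ii).

A proof of the unrestricted statement would need a substitute for (1). For $k=0$, the statement would already exclude metrics on tori that have negative Ricci curvature and no conjugate points. The only proof of that fact I know uses the theorem of Burago and Ivanov [2] that tori without conjugate points are flat.
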